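\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}
\newcommand{\HK}{\mathsf{H\kern-3pt K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cost}{\mathsf{c}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Div}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{A short proof of the Minimizing Movement theorem\\ for scalar reaction-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
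We give a short proof of Flei{\ss}ner's theorem that, in the Hellinger-Kantorovich distance $\HK_{\Lambda,\Sigma}$, Generalized Minimizing Movements for the energy $\int_\Omega[F(u)+Vu]\dd x$ exist and are weak solutions of
\[
\partial_t u=\Lambda\Div[u\nabla(F'(u)+V)]-\Sigma\,u\,(F'(u)+V)\quad\text{in }(0,+\infty)\times\Omega
\]
with no flux through $\partial\Omega$. Since mass need not be conserved, a minimizer can be deformed without changing the values of its density, and the internal energy is a polynomial along such a deformation. The estimates for the distance come from algebraic identities for the cost on the cone. No geodesics, optimal maps or dual potentials are used, and the boundary condition needs no separate argument. The proof also removes the differentiability assumption on the internal energy functional, and it applies to every bounded open set $\Omega\subset\R^d$.
\end{abstract}

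\section*{Introduction}

De Giorgi's method of \emph{Minimizing Movements} \cite{DG} constructs an evolution by solving one minimum problem per time step. For an energy $\E$ on a metric space $(\mathscr S,\mathsf d)$, a starting point $\mu_0$ and a step size $\tau>0$, one chooses
\begin{equation}\label{eq:scheme}
\mu_\tau^0:=\mu_0,\qquad \mu_\tau^n\in\operatorname{argmin}\Phi(\tau,\mu_\tau^{n-1},\cdot),\qquad
\Phi(\tau,\nu,\mu):=\E(\mu)+\frac1{2\tau}\mathsf d(\mu,\nu)^2 .
\end{equation}
The step function $\mu_\tau$ which equals $\mu_0$ at $t=0$ and $\mu_\tau^n$ on $((n-1)\tau,n\tau]$, $n\geq1$, is a \emph{discrete solution}.

\begin{definition}[Generalized Minimizing Movement \cite{DG}]
The set $\mathrm{GMM}(\Phi;\mu_0)$ consists of the pointwise limits on $[0,+\infty)$ of sequences of discrete solutions $\mu_{\tau_k}$ with $\tau_k\downarrow0$.
\end{definition}

Jordan, Kinderlehrer and Otto \cite{JKO} obtained the Fokker-Planck equation from \eqref{eq:scheme} with the Wasserstein distance, and \cite{AGS} contains the general theory for diffusion equations which conserve mass. We are interested in the reaction-diffusion problem
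\begin{equation}\label{eq:pde}
\begin{aligned}
\partial_t u&=\Lambda\Div[u\nabla(F'(u)+V)]-\Sigma\,u\,(F'(u)+V)&&\text{in }(0,+\infty)\times\Omega,\\
0&=u\nabla(F'(u)+V)\cdot\mathsf n&&\text{on }(0,+\infty)\times\partial\Omega,
\end{aligned}
\end{equation}
where $\Lambda,\Sigma>0$ and $\mathsf n$ is the outer normal. The distance suited to it was found independently in \cite{CPSV}, \cite{KMV} and \cite{LMS16,LMS18}.

\subsection{The Hellinger-Kantorovich distance}

Throughout, $\Omega\subset\R^d$ is nonempty, bounded and open, $X:=\bar\Omega$ and $\kappa:=\sqrt{\Sigma/(4\Lambda)}$. On the set $\M(X)$ of finite nonnegative Borel measures, $\HK=\HK_{\Lambda,\Sigma}$ is given by
\[
\HK(\mu,\nu)^2:=\frac4\Sigma\min_{\gamma\in\M(X\times X)}\Big\{H(\gamma_1|\mu)+H(\gamma_2|\nu)-\int\log\cos^2\big((\kappa|x-y|)\wedge\tfrac\pi2\big)\dd\gamma\Big\}.
\]
Here $\gamma_1,\gamma_2$ are the marginals of $\gamma$, $H(\sigma\mu|\mu):=\int(\sigma\log\sigma-\sigma+1)\dd\mu$, and $H(\cdot|\mu):=+\infty$ on measures without a density with respect to $\mu$. We consider \eqref{eq:scheme} on $(\M(X),\HK)$ with
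\begin{equation}\label{eq:energy}
\E(\mu):=\begin{cases}\int_\Omega[F(u)+Vu]\dd x&\text{if }\mu=u\mathscr L^d,\\ +\infty&\text{otherwise,}\end{cases}
\end{equation}
where $\mathscr L^d$ is Lebesgue measure on $\Omega$.

Flei{\ss}ner \cite[Thm.~3.4]{F} proved that this scheme produces weak solutions of \eqref{eq:pde}. In her theorem $F$ is strictly convex and superlinear, $V$ is Lipschitz, and $\Omega$ is convex with $C^1$ boundary. She also assumes a differentiability property of the functional $\int_\Omega F(u)\dd x$ at every density of finite energy \cite[Ass.~3.7]{F}.

We know of no other proof in this generality. Gallou\"et and Monsaingeon \cite{GM} treat a different scheme, which alternates between transport and reaction. Di Marino and Chizat \cite{DC} use \eqref{eq:scheme} for a Hele-Shaw energy. Laschos and Mielke \cite{LM} and Laschos \cite{L} prove convergence to solutions of an evolution variational inequality when the energy is geodesically semiconvex. Seo, Kim, Son and Hwang \cite{SKSH} derive the Euler-Lagrange equation of a single step in terms of dual potentials, assuming $F'(0+)=-\infty$ and two-sided bounds on the preceding density.

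\subsection{Our approach}

We prove the theorem of \cite{F} without the differentiability assumption on the functional and without conditions on the shape of $\Omega$; see Thm.~\ref{thm:main}. As in \cite{JKO,F}, we derive a discrete equation from minimality and then let $\tau\downarrow0$. Three observations shorten the argument.

First, any two measures $\mu,\nu$ determine a growth rate $\xi$ and a velocity $w$ in $L^2(\mu)$ such that
\[
\nu-\mu=\Sigma\,\xi\mu-\Lambda\Div(w\mu)+O(\HK(\mu,\nu)^2)
\]
when tested with functions in $C_c^2(\R^d)$. This follows from an algebraic identity. The test functions need not vanish on $\partial\Omega$, so the no-flux condition is already included, and $\xi$ and $w$ only have to be identified inside $\Omega$.

Second, for a minimizer $u$ they are identified by the competitors
\[
(1+h\mathbf 1_B)\,u\quad\text{with }B\subset\{1/j\le u\le j\},\qquad\text{and}\qquad u\circ(I+hv)^{-1}\quad\text{with }v\in C_c^1(\Omega;\R^d).
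\]
The latter is the classical inner variation \cite[Chap.~3]{GH}. It is not admissible in the Wasserstein scheme, since it changes the mass. Here it is admissible, and its internal energy $\int_\Omega F(u)\det(\mathbb I+h\mathrm Dv)\dd x$ is a polynomial in $h$, whatever the growth of $F$.

Third, the sublevels of $\E$ are compact, and the discrete densities converge strongly in $L^1$ in space and time. All nonlinear terms then pass to the limit by a single uniform integrability bound.

Sect.~\ref{sec:cone} states the facts about $\HK$ which we quote and proves the identities for the cost. Sect.~\ref{sec:super} constructs $(\xi,w)$. The theorem is stated in Sect.~\ref{sec:thm} and proved in Sect.~\ref{sec:proof}. Sect.~\ref{sec:comments} compares the proof with that of \cite{F}.

\section{The Hellinger-Kantorovich distance and the cost on the cone}\label{sec:cone}

For $z\in\R^d$, $x,y\in X$ and $r,s\ge0$ put
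\[
K(z):=\cos\big((\kappa|z|)\wedge\pi\big),\qquad \cost(x,r,y,s):=\frac4\Sigma\big(r^2+s^2-2rsK(x-y)\big).
\]
A \emph{plan} from $\mu$ to $\nu$ is a finite nonnegative Borel measure $\beta$ on $(X\times[0,+\infty))^2$ such that
\[
\int r^2\phi(x)\dd\beta=\int\phi\dd\mu,\qquad \int s^2\phi(y)\dd\beta=\int\phi\dd\nu
\]
for all bounded Borel functions $\phi$. Apart from textbook analysis, the following is the only result which we use without proof.

\begin{proposition}[{\cite[Thm.~7.6, Cor.~7.14, Thms.~7.15 and 7.20]{LMS18}}]\label{prop:LMS}
$\HK$ is a distance on $\M(X)$ which metrizes weak convergence in duality with $C(X)$, and
\[
\HK(\mu,\nu)^2=\min\Big\{\int\cost\dd\beta:\ \beta\text{ is a plan from }\mu\text{ to }\nu\Big\}.
\]
\end{proposition}

To obtain our normalization, apply \cite{LMS18} to the metric $\kappa|x-y|$ and multiply the squared distance by $4/\Sigma$. The plans in \cite{LMS18} are defined on the cone, in which $X\times\{0\}$ is collapsed to a point. This makes no difference, as neither cost nor constraints depend on a position whose radius is zero.

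The gradient $\nabla K(z)=-\kappa\sin((\kappa|z|)\wedge\pi)\,z/|z|$, with $\nabla K(0)=0$, is bounded and Lipschitz, and $|\nabla K|^2=\kappa^2(1-K^2)$. Hence the functions
\[
a:=\frac2\Sigma\big(sK(x-y)-r\big),\qquad b:=\frac4\Sigma\,s\,\nabla K(x-y)
\]
satisfy
\begin{equation}\label{eq:ab}
\partial_r\cost=-4a,\qquad\nabla_x\cost=-2rb,\qquad \Sigma a^2+\Lambda|b|^2=\cost .
\end{equation}
We write $\|\phi\|_{C^2}:=\sup_{\R^d}(|\phi|+|\nabla\phi|+|\nabla^2\phi|)$. In this section and the next, $C$ denotes constants which depend only on $\Omega,\Lambda,\Sigma$.

\begin{lemma}\label{lem:taylor}
For all $\phi\in C_c^2(\R^d)$, $x,y\in X$ and $r,s\geq0$,
\[
\big|s^2\phi(y)-r^2\phi(x)-r\big(\Sigma a\,\phi(x)+\Lambda b\cdot\nabla\phi(x)\big)\big|\le C\|\phi\|_{C^2}\,\cost .
\]
\end{lemma}

\begin{proof}
With $z:=y-x$, the expression inside the absolute value equals
\[
\frac\Sigma4\,\cost\,\phi(x)+s^2\big[\phi(y)-\phi(x)-\nabla\phi(x)\cdot z\big]
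+\nabla\phi(x)\cdot\big[s(s-r)z+rs\big(z-\kappa^{-2}\nabla K(x-y)\big)\big].
\]
Since $0\le\theta-\sin(\theta\wedge\pi)\le\theta^2$ for $\theta\ge0$, we have $|z-\kappa^{-2}\nabla K(x-y)|\le\kappa|z|^2$. So the last two summands are bounded in modulus by $C\|\phi\|_{C^2}[(r-s)^2+(r^2+s^2)|z|^2]$. As $X$ is bounded, $|z|\le C$ and $|z|^2\le C(1-K(z))$. Writing $r^2+s^2=(r-s)^2+2rs$, we conclude with
\[
(r-s)^2+(r^2+s^2)|z|^2\le C\big[(r-s)^2+2rs(1-K(z))\big]=C\,\frac\Sigma4\,\cost.\qedhere
\]
\end{proof}

\section{First order properties of the Hellinger-Kantorovich distance}\label{sec:super}

Let $v\in C_c^1(\Omega;\R^d)$, extended by zero. For small $|h|$, the map $I+hv$ is a diffeomorphism of $\R^d$ which fixes every point outside $\Omega$. It therefore maps $\Omega$ onto $\Omega$ and $X$ onto $X$. Let $R$ and $m_h$ be bounded Borel functions on $X$ with $m_h=1+hR+O(h^2)$ uniformly on $X$. For small $|h|$ we perturb $\mu\in\M(X)$ to
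\begin{equation}\label{eq:muh}
\mu_h:=(I+hv)_\#(m_h\mu)\in\M(X).
\end{equation}

Parts (ii) and (iii) of the next proposition are versions of \cite[Props.~2.5 and 2.3]{F}, and (iii) is proved with the same competitor plan as there. Estimates like (i) and (ii) also appear in \cite[Sect.~2.1]{DC}, for dual potentials of Lipschitz approximations of the logarithmic cost. The pair $(\xi,w)$ is an analogue of the barycentric projection of \cite{AGS}; compare the logarithmic map in \cite{CCST}.

\begin{proposition}\label{prop:pair}
For all $\mu,\nu\in\M(X)$ there exist $\xi\in L^2(\mu)$ and $w\in L^2(\mu;\R^d)$ with the following properties.
\begin{enumerate}[\rm(i)]
\item $\int(\Sigma\xi^2+\Lambda|w|^2)\dd\mu\le\HK(\mu,\nu)^2$.
\item For every $\phi\in C_c^2(\R^d)$,
\[
\Big|\int\phi\dd(\nu-\mu)-\int(\Sigma\,\xi\phi+\Lambda\,w\cdot\nabla\phi)\dd\mu\Big|\le C\|\phi\|_{C^2}\HK(\mu,\nu)^2 .
\]
\item For every perturbation \eqref{eq:muh}, as $h\to0$,
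\[
\tfrac12\HK(\mu_h,\nu)^2\le\tfrac12\HK(\mu,\nu)^2-h\int(\xi R+w\cdot v)\dd\mu+O(h^2).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Take an optimal plan $\beta$ from $\mu$ to $\nu$. Give $L^2(\mu;\R\times\R^d)$ the squared norm $\int(\Sigma R^2+\Lambda|v|^2)\dd\mu$. By \eqref{eq:ab} and the Cauchy-Schwarz inequality, the linear form
\[
(R,v)\mapsto\int r\big(\Sigma aR(x)+\Lambda b\cdot v(x)\big)\dd\beta
\]
is well defined on this space and has norm at most $\HK(\mu,\nu)$. Its Riesz representative $(\xi,w)$ satisfies (i). Dividing $R$ by $\Sigma$ and $v$ by $\Lambda$, we also get
\begin{equation}\label{eq:riesz}
\int(\xi R+w\cdot v)\dd\mu=\int r\big(aR(x)+b\cdot v(x)\big)\dd\beta\qquad\text{for all }(R,v)\in L^2(\mu;\R\times\R^d).
\end{equation}
For (ii), integrate Lem.~\ref{lem:taylor} against $\beta$ and use \eqref{eq:riesz} with $(R,v)=(\Sigma\phi,\Lambda\nabla\phi)$.

For (iii), the image of $\beta$ under $(x,r,y,s)\mapsto(x+hv(x),r\sqrt{m_h(x)},y,s)$ is a plan from $\mu_h$ to $\nu$. Since $\sqrt{m_h}=1+hR/2+O(h^2)$ and $\nabla K$ is bounded and Lipschitz, \eqref{eq:ab} gives
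\[
\cost\big(x+hv(x),r\sqrt{m_h(x)},y,s\big)=\cost(x,r,y,s)-2hr\big(aR(x)+b\cdot v(x)\big)+(r^2+s^2)\,O(h^2),
\]
with $O(h^2)$ uniform in all variables. Integrate against $\beta$ and use \eqref{eq:riesz}.
\end{proof}

\section{Minimizing Movements}

\subsection{Assumptions and Theorem}\label{sec:thm}

\begin{assumption}\label{ass}
The function $V:\bar\Omega\to\R$ is Lipschitz. The function $F:[0,+\infty)\to\R$ is continuous, strictly convex and differentiable in $(0,+\infty)$, and $F(\rho)/\rho\to+\infty$ as $\rho\to+\infty$.
\end{assumption}

This assumption is in force from now on, and $C$ may also depend on $F$ and $V$. We identify a measure $u\mathscr L^d$ with its density $u$. In the notation of \cite{F}, let
\[
\hat L_F(\rho):=\rho F'(\rho)\quad(\rho>0),\qquad \hat L_F(0):=0,\qquad L_F:=\hat L_F-F .
\]

\begin{lemma}\label{lem:basic}
\begin{enumerate}[\rm(i)]
\item $\hat L_F$ and $L_F$ are continuous on $[0,+\infty)$, $L_F$ is strictly increasing, and $|L_F|\le|\hat L_F|+C$.
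\item $\E$ is bounded from below. Each sublevel $\{\E\le M\}$, $M\in\R$, is bounded, uniformly integrable and weakly sequentially compact in $L^1(\Omega)$. For sequences in a sublevel, weak $L^1$-convergence is equivalent to $\HK$-convergence.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By convexity, $F'$ is continuous in $(0,+\infty)$ and
\[
F(\rho)-F(0)\le\hat L_F(\rho)\le F(2\rho)-F(\rho).
\]
This gives continuity, also at $0$, and $-F(0)\le L_F\le\hat L_F-\min F$. For $0<\rho<\sigma$ we have $F(\sigma)-F(\rho)<(\sigma-\rho)F'(\sigma)$, whence $L_F(\sigma)-L_F(\rho)>\rho(F'(\sigma)-F'(\rho))\geq0$.

(ii) Superlinearity gives $F(\rho)+V(x)\rho\ge\frac12|F(\rho)|-C$. So $\E$ is bounded from below, and $\int_\Omega|F(u)|\dd x$ is bounded on each sublevel. By superlinearity again, the sublevel is bounded in $L^1$ and uniformly integrable. It is convex and, by Fatou's lemma, closed in $L^1$. Hence it is weakly sequentially compact by the Dunford-Pettis theorem. Weak $L^1$-convergence implies $\HK$-convergence by Prop.~\ref{prop:LMS}, and the converse follows from compactness.
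\end{proof}

The reaction and flux terms of \eqref{eq:pde} are understood as
\[
G(u):=\hat L_F(u)+Vu,\qquad J(u):=\nabla L_F(u)+u\nabla V .
\]

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^d$ be bounded and open, let Ass.~\ref{ass} hold, and let $\Phi$ be given by \eqref{eq:scheme} and \eqref{eq:energy} with $\mathsf d=\HK_{\Lambda,\Sigma}$. Suppose that $\E(\mu_0)<+\infty$. Then $\mathrm{GMM}(\Phi;\mu_0)\neq\emptyset$. Each of its elements has the form $\mu(t)=u(t)\mathscr L^d$, $t\geq0$, with a nonnegative and weakly continuous curve $u:[0,+\infty)\to L^1(\Omega)$. This curve satisfies
\begin{equation}\label{eq:reg}
\hat L_F(u)\in L^2_{\rm loc}([0,+\infty);L^1(\Omega)),\qquad L_F(u)\in L^2_{\rm loc}([0,+\infty);W^{1,1}(\Omega)),
\end{equation}
and, for every $\psi\in C_c^2(\R\times\R^d)$,
\begin{equation}\label{eq:weak}
\int_0^\infty\!\!\int_\Omega\big[\Lambda J(u)\cdot\nabla\psi+\Sigma\,G(u)\psi\big]\dd x\dd t
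=\int_0^\infty\!\!\int_\Omega u\,\partial_t\psi\dd x\dd t+\int_\Omega u(0)\,\psi(0,\cdot)\dd x .
\end{equation}
\end{theorem}

\subsection{Proof}\label{sec:proof}

\paragraph{Step 1: The Euler-Lagrange equations.}
Let $\tau>0$ and $\nu\in\M(X)$, and let $\mu$ minimize $\Phi(\tau,\nu,\cdot)$. Then $\E(\mu)<+\infty$, so $\mu=u\mathscr L^d$ with $F(u)\in L^1(\Omega)$. Take $(\xi,w)$ from Prop.~\ref{prop:pair}. We claim that $L_F(u)\in W^{1,1}(\Omega)$ and
\begin{equation}\label{eq:EL}
\tau\,G(u)=u\xi,\qquad\tau\,J(u)=uw\qquad\text{a.e. in }\Omega .
\end{equation}
Minimality and Prop.~\ref{prop:pair}(iii), used for both signs of $h$, show that
\begin{equation}\label{eq:first}
\tau\,\frac{\mathrm d}{\mathrm dh}\Big|_{h=0}\E(\mu_h)=\int_\Omega(\xi R+w\cdot v)\,u\dd x
\end{equation}
for every perturbation \eqref{eq:muh} for which the derivative exists.

First take $v=0$ and $m_h=1+h\mathbf 1_B$, where $B\subset\{1/j\le u\le j\}$ is a Borel set and $j\geq1$. The derivative exists because $F'$ is bounded on compact subsets of $(0,+\infty)$, and \eqref{eq:first} reads $\tau\int_BG(u)\dd x=\int_Bu\xi\dd x$. As $B$ and $j$ are arbitrary, $\tau G(u)=u\xi$ a.e. on $\{u>0\}$. On $\{u=0\}$ both sides vanish. In particular, $\hat L_F(u)$ and $L_F(u)$ are integrable.

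Next take $v\in C_c^1(\Omega;\R^d)$ and $m_h=\det(\mathbb I+h\mathrm Dv)$, so that $R=\Div v$. By a change of variables, $\mu_h$ has density $u\circ(I+hv)^{-1}$, and
\[
\E(\mu_h)=\int_\Omega\big[F(u(x))+u(x)V(x+hv(x))\big]\det(\mathbb I+h\mathrm Dv(x))\dd x .
\]
The determinant is a polynomial in $h$ with bounded coefficients, and $V$ is Lipschitz, hence differentiable a.e. By dominated convergence the derivative exists, and \eqref{eq:first} reads
\[
\tau\int_\Omega\big[(F(u)+Vu)\Div v+u\nabla V\cdot v\big]\dd x=\int_\Omega\big[u\xi\Div v+uw\cdot v\big]\dd x .
\]
Inserting $u\xi=\tau(\hat L_F(u)+Vu)$ gives
\[
-\tau\int_\Omega L_F(u)\Div v\dd x=\int_\Omega(uw-\tau u\nabla V)\cdot v\dd x .
\]
Since $uw-\tau u\nabla V$ is integrable, the claim follows.

\paragraph{Step 2: Existence and weak continuity.}
This step is standard, cf.\ \cite[Chap.~3]{AGS}. By Lem.~\ref{lem:basic}(ii), $\E$ has $\HK$-compact sublevels. The same then holds for $\Phi(\tau,\nu,\cdot)$, so discrete solutions exist for every $\tau>0$. Using $\mu_\tau^{n-1}$ as a competitor for $\mu_\tau^n$, we see that every discrete solution stays in $\mathcal S:=\{\E\le\E(\mu_0)\}$ and satisfies
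\begin{equation}\label{eq:sum}
\sum_{n\ge1}\HK(\mu_\tau^n,\mu_\tau^{n-1})^2\le C_0\tau,\qquad C_0:=2\big(\E(\mu_0)-\inf\E\big).
\end{equation}
The triangle and Cauchy-Schwarz inequalities yield
\begin{equation}\label{eq:holder}
\HK(\mu_\tau(t),\mu_\tau(t'))^2\le C_0(|t-t'|+\tau)\qquad\text{for all }t,t'\ge0 .
\end{equation}
As $\mathcal S$ is compact, a diagonal argument gives $\tau_k\downarrow0$ such that $\mu_{\tau_k}(t)$ converges for all rational $t\ge0$. By \eqref{eq:holder} it converges for all $t\geq0$. Thus $\mathrm{GMM}(\Phi;\mu_0)\ne\emptyset$.

Now let $\mu=\lim_k\mu_{\tau_k}$ be any element of $\mathrm{GMM}(\Phi;\mu_0)$. It takes values in $\mathcal S$ and is continuous by \eqref{eq:holder}. Let $u_k(t)$ and $u(t)$ be the densities of $\mu_{\tau_k}(t)$ and $\mu(t)$. By Lem.~\ref{lem:basic}(ii), they are bounded in $L^1(\Omega)$ uniformly in $k$ and $t$, the curve $u$ is weakly continuous, and
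\begin{equation}\label{eq:weakconv}
u_k(t)\rightharpoonup u(t)\quad\text{in }L^1(\Omega)\text{ for every }t\ge0 .
\end{equation}

\paragraph{Step 3: Strong convergence.}
Fix $T>0$ and let $Q:=(0,T)\times\Omega$. Being bounded and weakly continuous in the separable space $L^1(\Omega)$, the curve $u$ defines an element of $L^1(Q)$. Constants may now depend on $\mu_0$ and $T$, but not on $k$.

Let $(\xi_k,w_k)(t)$ be the pair from Step 1 for the minimum problem which defines $u_k(t)$. By \eqref{eq:EL},
\begin{equation}\label{eq:bound}
|\hat L_F(u_k)|+|\nabla L_F(u_k)|\le\sqrt{u_k}\,f_k,\qquad
f_k:=\sqrt{u_k}\Big(\frac{|\xi_k|+|w_k|}{\tau_k}+|V|+|\nabla V|\Big).
\end{equation}
Prop.~\ref{prop:pair}(i) and \eqref{eq:sum} give $\|f_k\|_{L^2(Q)}\le C$. By Lem.~\ref{lem:basic}(i) and the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:g}
\int_0^Tg_k^2\dd t\le C,\qquad\text{where }g_k(t):=\|\hat L_F(u_k(t))\|_{L^1(\Omega)}+\|L_F(u_k(t))\|_{W^{1,1}(\Omega)} .
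\end{equation}

Fix $t\in(0,T)$ and consider any subsequence along which $g_k(t)$ is bounded. Write $\Omega$ as a countable union of open balls and apply Rellich's theorem on each. This gives a further subsequence along which $L_F(u_k(t))$ converges a.e. in $\Omega$. Since $L_F$ is strictly increasing, $u_k(t)$ converges a.e. as well, and the limit is integrable by Fatou's lemma. By Vitali's theorem the convergence holds in $L^1(\Omega)$, and by \eqref{eq:weakconv} the limit is $u(t)$.

Hence the uniformly bounded functions $e_k(t):=\|u_k(t)-u(t)\|_{L^1(\Omega)}$ satisfy $e_k\mathbf 1_{\{g_k\le M\}}\to0$ pointwise in $(0,T)$, for every $M>0$. Dominated convergence and \eqref{eq:g} give
\[
\limsup_{k\to\infty}\int_0^Te_k\dd t\le C\sup_k\big|\{t\in(0,T):g_k(t)>M\}\big|\le\frac C{M^2}.
\]
Letting $M\to\infty$, we obtain $u_k\to u$ in $L^1(Q)$.

\paragraph{Step 4: Passage to the limit.}
For Borel sets $A\subset Q$ we have $\int_A\sqrt{u_k}f_k\le C(\int_Au_k)^{1/2}$. By \eqref{eq:bound} and Lem.~\ref{lem:basic}(i), the sequences $\hat L_F(u_k)$, $L_F(u_k)$ and $\nabla L_F(u_k)$ are therefore bounded in $L^1(Q)$ and uniformly integrable. Pass to a subsequence along which $u_k\to u$ a.e. and $\nabla L_F(u_k)$ converges weakly in $L^1(Q;\R^d)$. Vitali's theorem yields
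\[
\hat L_F(u_k)\to\hat L_F(u),\qquad L_F(u_k)\to L_F(u)\qquad\text{in }L^1(Q).
\]
So the weak limit of $\nabla L_F(u_k)$ is the spatial distributional gradient of $L_F(u)$. Consequently $G(u_k)\to G(u)$ and $J(u_k)\rightharpoonup J(u)$ in $L^1$. The norm of $L^2(0,T;L^1(\Omega))$ is convex and lower semicontinuous on $L^1(Q)$, hence weakly lower semicontinuous. Thus \eqref{eq:g} passes to the limit, and \eqref{eq:reg} follows because $T$ is arbitrary.

Finally, let $\psi\in C_c^2(\R\times\R^d)$, and choose $T$ such that $\psi(t):=\psi(t,\cdot)$ vanishes for $t\ge T$. Put $u_k(t):=u(0)$ for $t<0$. For $t>0$, apply Prop.~\ref{prop:pair}(ii) to the measures $u_k(t)$ and $u_k(t-\tau_k)$ with $\phi=\psi(t)$, and insert \eqref{eq:EL}. Divide by $\tau_k$ and integrate over $t$. By \eqref{eq:sum} the total error is $O(\tau_k)$, so
\begin{align*}
&\int_Q\big[\Lambda J(u_k)\cdot\nabla\psi+\Sigma\,G(u_k)\psi\big]\dd x\dd t
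=\int_Q\frac{u_k(t-\tau_k)-u_k(t)}{\tau_k}\,\psi(t)\dd x\dd t+O(\tau_k)\\
&\qquad=\int_Qu_k(t)\,\frac{\psi(t+\tau_k)-\psi(t)}{\tau_k}\dd x\dd t+\frac1{\tau_k}\int_0^{\tau_k}\!\!\int_\Omega u(0)\,\psi(t)\dd x\dd t+O(\tau_k).
\end{align*}
The difference quotients of $\psi$ converge uniformly to $\partial_t\psi$. Letting $k\to\infty$ gives \eqref{eq:weak}. \qed

\subsection{Comments}\label{sec:comments}

The proof in \cite{F} obtains the counterpart of Lem.~\ref{lem:taylor} by constructing geodesics in the cone and estimating second derivatives along them. This uses the fact that optimal plans move no mass farther than $\pi/(2\kappa)$. To reach test functions which do not vanish near $\partial\Omega$, it then derives the first order condition a second time, in the entropy-transport formulation, and invokes the existence of an optimal transport map. Here these parts are replaced by the identity in the proof of Lem.~\ref{lem:taylor} and by \eqref{eq:riesz}, which holds for all square integrable fields. Lem.~\ref{lem:taylor} does use the boundedness of $X$, and we do not reprove the Hilbert space results of \cite[Sect.~2]{F}.

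The compactness argument at a fixed time in Step 3, which rests on the strict monotonicity of $L_F$, is taken from \cite{F}. There it is carried out for each nonlinear term and combined with Fatou's lemma for a penalized integrand. Deducing convergence of the densities in $L^1(Q)$ first is an argument of Aubin-Lions type, in the spirit of Rossi and Savar\'e \cite{RS}.

The hypothesis \cite[Ass.~3.7]{F}, which Step 1 makes unnecessary, concerns every density $u$ of finite energy. It requires that $L_F(u)\in L^1(\Omega)$, and that the internal energy has the expected derivative along all curves \eqref{eq:muh} with weights of the form $(1+hR)^2$. It does not follow from Ass.~\ref{ass}.

\begin{example}
Let $\Omega=(0,\frac12)$, $V=0$ and $F(\rho)=e^\rho$. The positive function $u(x):=-\log(x\log^2x)$ has finite energy, since $F(u(x))=1/(x\log^2x)$ is integrable. But $L_F(u)=(u-1)e^u$ behaves like $1/(x|\log x|)$ as $x\downarrow0$ and is not integrable. So this energy is excluded by \cite[Ass.~3.7]{F}, while Thm.~\ref{thm:main} applies to it, even with $u$ as initial datum.
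\end{example}

\end{document}
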